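\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\kt}{\mathfrak{a}_k}

\title{The exponential formula and the enumeration of $k$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gainer-Dewar's recursive formulas for the two-sort cycle index of the species of $k$-trees and for the generating function of unlabeled $k$-trees.
We count labeled $k$-trees carrying one automorphism, and obtain all of the recursions from a single application of the exponential formula.
No orientations, colorings, coding trees or quotient species are needed.
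\end{abstract}

\section{Introduction}

\subsection{$k$-trees}
A tree is grown by repeatedly attaching a new vertex to an old one.
Attaching it to a clique instead gives the $k$-trees.
We fix $k\ge1$ throughout.

\begin{definition}
A \emph{step} adds a new vertex to a graph and joins it to the vertices of one existing $k$-clique.
A \emph{$k$-tree} is a graph which can be grown from $K_k$ in finitely many steps.
\end{definition}

Labeled $k$-trees were counted in 1969 in \cite{BP} and \cite{Moon}.
The unlabeled problem was solved for $k=1$ in \cite{Otter} and for $k=2$ in \cite{HP} and \cite{FGLL}.
Gainer-Dewar \cite{GD} solved it for all $k$ in 2012, computing the whole cycle index by means of coherent orientations and $\Gamma$-species.

The simplest earlier proof known to us is that of Gainer-Dewar and Gessel \cite{GG}, which treats the ordinary generating function.
It colors each $k$-tree, encodes the result as a tree, and carries commuting actions on labels and on colors through a dissymmetry bijection.
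It then removes the colors with Burnside's lemma, using one argument for invariant multisets and another for invariant tuples.

These auxiliary structures are there to make a whole symmetric group act.
We can omit them because we never follow more than one automorphism at a time.
Its fixed cliques form a tree, which reduces the problem to rooted $k$-trees (Section~\ref{s:dis}).
It permutes the branches at the root (Section~\ref{s:branch}), and one count of cycles of branches, Lemma~\ref{l:exp}, gives every recursion.
The cycle index is stated in Theorem~\ref{t:main} and the generating function in Corollary~\ref{c:ogf}.
Both results are due to \cite{GD}, but we use nothing from \cite{GD} or \cite{GG} to prove them.

The individual ideas have precedents.
Counting structures together with an automorphism, and grouping their components into cycles, is Joyal's method \cite{Joyal}.
Stufler \cite{Stufler} applies it to ordinary trees, together with the subtree of fixed points, to obtain asymptotics.
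Related equivariant decompositions of chordal graphs appear in \cite{CR} and \cite{Sun}.
Lemma~\ref{l:euler} is a fixed-point form of the relation of Otter \cite{Otter} and of the dissymmetry theorem of \cite{GD}.
The decomposition at a $k$-clique is familiar from labeled enumeration; see \cite[\S3]{JS}.
What we add is that these ideas can be applied directly to the $k$-trees themselves.

We borrow two terms from \cite{GD} and introduce two more.

\begin{definition}
In a $k$-tree, the $(k+1)$-cliques are called \emph{hedra} and the $k$-cliques \emph{fronts}.
A \emph{cell} is a hedron or a front, and a \emph{flag} is a hedron together with a front contained in it.
\end{definition}

\subsection{Symmetries}
A \emph{symmetry} is a pair $(T,g)$ of a $k$-tree $T$ and an automorphism $g$ of $T$.
Its \emph{weight} $w(T,g)$ has one factor $x_i$ for each $i$-cycle of $g$ on the hedra, and one factor $y_i$ for each $i$-cycle on the fronts.

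Let $\kt$ be the two-sort species of $k$-trees labeled on hedra and fronts.
The cycle index of a species is the sum, over its unlabeled structures, of the average cycle monomial of their automorphisms \cite{BLL}.
Here the automorphisms form the image of $\Aut T$ in its action on cells, so we may equally well average over $\Aut T$.
A graph $T$ with $N$ vertices has $N!/|\Aut T|$ copies on $[N]=\{1,\dots,N\}$, so
\begin{equation}\label{e:Z}
Z_{\kt}=\sum_{\text{unlabeled }T}\ \frac1{|\Aut T|}\sum_{g\in\Aut T}w(T,g)
=\sum_{N\ge k}\frac1{N!}\sum_{(T,g)\text{ on }[N]}w(T,g).
\end{equation}

The exponential generating function (EGF) of a weighted class is $\sum_n W_n/n!$, where $W_n$ is the total weight of its members with label set $[n]$.
We give $x_i$ degree $i$ and $y_i$ degree $0$.
Each step creates one hedron, so the degree of a weight determines the number of labels and no separate size variable is needed.

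Our one enumerative tool is the \emph{exponential formula} \cite[\S5.1]{Stanley}.
Suppose a class of structures on nonempty label sets has EGF $P$.
Then the unordered collections of such structures on disjoint label sets, weighted multiplicatively, have EGF $\exp P$.

For a partition $\lambda$ of $q$, we write $q!/z_\lambda$ for the number of permutations of cycle type $\lambda$, and $\lambda^m$ for the type of their $m$th powers.
Adding or deleting a part $1$ is written $\lambda\cup1$ or $\lambda\setminus1$.
Products over $i\in\lambda$ run over the parts with multiplicity.
For a series $P$, we obtain $P^{[m]}$ by replacing every $x_i$ by $x_{mi}$ and every $y_i$ by $y_{mi}$.

\section{Dissymmetry for a single automorphism}\label{s:dis}

We first reduce \eqref{e:Z} to a count of rooted symmetries.

\begin{lemma}\label{l:euler}
Every symmetry $(T,g)$ satisfies
\[
\#\{\text{fixed hedra}\}+\#\{\text{fixed fronts}\}-\#\{\text{fixed flags}\}=1 .
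\]
\end{lemma}

\begin{proof}
Take the cells as the nodes of a graph and the flags as its edges.
For $K_k$ this graph is a single node.
A step at a front $R$ hangs one new hedron from $R$, and $k$ new fronts from that hedron, so the graph is always a tree.
The center of this tree is a node or an edge preserved by $g$.
Since $g$ cannot exchange a hedron with a front, it fixes some node.
It also fixes the path between any two fixed nodes.
The fixed nodes and edges therefore form a nonempty subtree, which has one more node than it has edges.
\end{proof}

\begin{definition}
Let $\pi$ be a permutation of a set $Q$ of size $k$ or $k+1$.
An \emph{extension} of $\pi$ is a symmetry $(T,g)$ such that $Q$ is a cell of $T$ and $g|_Q=\pi$.
Its labels are its \emph{outer} vertices, those not in $Q$.
The EGF of all extensions of $\pi$ is denoted by $C_\mu$ if $\pi$ has type $\mu\vdash k$, and by $H_\lambda$ if $\pi$ has type $\lambda\vdash k+1$.
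\end{definition}

Renaming the elements of $Q$ shows that these series depend only on the type of $\pi$.

\begin{theorem}\label{t:dis}
We have
\begin{equation}\label{e:dis}
Z_{\kt}=\sum_{\lambda\vdash k+1}\frac{H_\lambda}{z_\lambda}
+\sum_{\mu\vdash k}\frac{C_\mu}{z_\mu}
-\sum_{\mu\vdash k}\frac{H_{\mu\cup1}}{z_\mu}.
\end{equation}
\end{theorem}

\begin{proof}
Multiply each term of the last sum in \eqref{e:Z} by the left side of Lemma~\ref{l:euler}.
This gives three sums, over symmetries with a marked fixed hedron, front, or flag.

The vertex set $Q$ of a marked cell of size $q$ can be chosen in $\binom Nq$ ways, all contributing equally, and $\binom Nq/N!=1/(q!\,(N-q)!)$.
We thus obtain the average, over the $q!$ permutations of $Q$, of the EGF of their extensions.
For $q=k+1$ and $q=k$ these are the first two sums in \eqref{e:dis}.

The vertex sets $R\subset R\cup\{v\}$ of a marked flag can be chosen in $N!/(k!\,(N-k-1)!)$ ways.
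The flag is fixed exactly when $g$ permutes $R$ and fixes $v$.
Averaging over the $k!$ permutations of $R$ gives the third sum.
\end{proof}

\section{Decomposition into branches}\label{s:branch}

We next describe how a $k$-tree comes apart at a cell.

\begin{lemma}\label{l:grow}
A $k$-tree $T$ can be grown by steps from any of its cells $Q$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices, the case $T=K_k$ being trivial.
Suppose the last step in growing $T$ joined $v$ to $R$.
If $v\notin Q$, grow $T-v$ from $Q$ and then add $v$.
Otherwise $Q\subseteq R\cup\{v\}$.
Reach $R\cup\{v\}$ from $Q$ in at most one step, and then perform the steps which grow $T-v$ from $R$.
\end{proof}

\begin{definition}
A \emph{branch with base $R$} is a $k$-tree $B$ with a front $R$ such that $B-R$ is nonempty and connected.
\end{definition}

\begin{lemma}\label{l:branch}
Let $Q$ be a cell of a $k$-tree $T$, let $D$ be a component of $T-Q$, and let $R$ be the set of neighbors of $D$ in $Q$.
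Then $R\cup D$ induces a branch with base $R$, and exactly one vertex of $D$ is adjacent to all of $R$.
Conversely, gluing branches to a clique $Q$ of size $k$ or $k+1$ along their bases, with no other overlaps, produces a $k$-tree.
\end{lemma}

\begin{proof}
Grow $T$ from $Q$, and suppose the first assertion holds before a step which joins $v$ to a front $S$.
If $S\subseteq Q$, then $\{v\}$ is a new component, with base $S$.
Otherwise the clique $S\setminus Q$ lies in one component $D$, and $S\cap Q$ consists of neighbors of $D$.
Thus $S$ is a front of the branch on $R\cup D$, and $S\ne R$.
The step enlarges this branch without changing its base, and $v$ is not adjacent to all of $R$.

For the converse, grow each branch from its base by Lemma~\ref{l:grow}.
\end{proof}

We call the graphs induced on the sets $R\cup D$ the \emph{branches at $Q$}.
Every cell not contained in $Q$ lies in exactly one of them.
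Applying the lemma to a branch and its base, we see that each branch has a unique vertex adjacent to the whole base; we call it the \emph{apex}.
In particular, the base of a glued branch is recovered as its set of neighbors in $Q$, so decomposing and gluing are inverse operations.

\section{Automorphisms and cycle indices}

\subsection{Cycles of branches}
The \emph{outer weight} of an extension is the part of its weight which comes from cells not contained in $Q$.
Let $\sigma$ be a permutation of type $\mu$ of a $k$-set $R$.
We write $F_\sigma$ or $F_\mu$ for the EGF, by outer weight, of the extensions $(B,h)$ of $\sigma$ in which $B$ is a branch with base $R$.

\begin{lemma}\label{l:exp}
Let $\pi$ be a permutation of a set $Q$ of size $k$ or $k+1$, and let $\Phi$ be a $\pi$-invariant family of $k$-subsets of $Q$.
The extensions of $\pi$ whose branches at $Q$ all have their bases in $\Phi$ have EGF, by outer weight,
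\begin{equation}\label{e:exp}
\exp\Biggl(\ \sum_{m\ge1}\frac1m\sum_{\substack{R\in\Phi\\ \pi^mR=R}}F^{[m]}_{\pi^m|_R}\Biggr).
\end{equation}
\end{lemma}

\begin{proof}
In an extension $(T,g)$, the automorphism $g$ permutes the branches at $Q$.
Call the extension \emph{cyclic} if they form a single cycle.
By Lemma~\ref{l:branch}, an arbitrary extension is an unordered collection of cyclic ones with disjoint sets of outer vertices, and outer weights multiply.
By the exponential formula, it suffices to show that the $m$th term in the exponent counts the cyclic extensions with $m$ branches.

Take such an extension on the outer vertices $[mr]$, and mark one of its branches $B$.
Let $R$ be its base and $D$ its set of $r$ outer vertices.
Then $\pi^mR=R$, and $h=g^m|_B$ extends $\pi^m|_R$.
Record $(B,h)$ together with the labels of the vertices $g^jv$, for $v\in D$ and $1\le j<m$.
These data determine the extension, since the branches are the $g^jB$ and $g$ sends $g^{m-1}v$ to $hv$.
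Conversely, the same rules build a marked cyclic extension from any such $(B,h)$ and any assignment of the remaining $mr-r$ labels.
The resulting $g$ is an automorphism because it carries $g^{m-1}B$ onto $hB=B$.

Each $i$-cycle of $h$ on the cells of $B$ other than $R$ becomes an $mi$-cycle of $g$.
The set $D$ and the remaining labels can be chosen in $\binom{mr}{r}(mr-r)!=(mr)!/r!$ ways.
Dividing by $(mr)!$ and summing over $r$ therefore gives $F^{[m]}_{\pi^m|_R}$.
Finally, sum over $R$, and divide by $m$ to forget the mark.
\end{proof}

\subsection{The cycle index of $\kt$}
Three choices of $\Phi$ now give the three recursions.

\begin{theorem}[Cycle index of the species of $k$-trees]\label{t:main}
The cycle index of $\kt$ is
\[
Z_{\kt}=\sum_{\lambda\vdash k+1}\frac{H_\lambda}{z_\lambda}
+\sum_{\mu\vdash k}\frac{C_\mu}{z_\mu}
-\sum_{\mu\vdash k}\frac{H_{\mu\cup1}}{z_\mu},
\]
where the series on the right are uniquely determined by
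\begin{subequations}\label{e:sys}
\begin{align}
C_\mu&=y_1\exp\Bigl(\sum_{m\ge1}\frac1m F^{[m]}_{\mu^m}\Bigr) &&(\mu\vdash k),\label{e:C}\\
F_\mu&=x_1\prod_{i\in\mu}C^{[i]}_{\mu^i} &&(\mu\vdash k),\label{e:F}\\
H_\lambda&=x_1\prod_{i\in\lambda}C^{[i]}_{\lambda^i\setminus1} &&(\lambda\vdash k+1).\label{e:H}
\end{align}
\end{subequations}
\end{theorem}

\begin{proof}
By Theorem~\ref{t:dis}, only \eqref{e:sys} and its uniqueness remain.
For $|Q|=k$ and $\Phi=\{Q\}$, Lemma~\ref{l:exp} gives \eqref{e:C}, where $y_1$ accounts for $Q$ itself.

Now let $\pi$ have type $\lambda\vdash k+1$, and take $\Phi=\{Q\setminus\{u\}:u\in U\}$ for a $\pi$-invariant set $U\subseteq Q$.
An $i$-cycle of $\pi$ in $U$ gives an $i$-cycle of fronts, of weight $y_i$.
These $i$ fronts are fixed by $\pi^m$ exactly when $m=ij$ for some $j$, and then $\pi^m$ acts on each of them with type $\lambda^{ij}\setminus1=(\lambda^i\setminus1)^j$.
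So $y_i$, multiplied by the part of \eqref{e:exp} which comes from these fronts, is
\[
y_i\exp\Bigl(\sum_{j\ge1}\frac{i}{ij}\,F^{[ij]}_{\lambda^{ij}\setminus1}\Bigr)=C^{[i]}_{\lambda^i\setminus1}.
\]
Taking $U=Q$, with a factor $x_1$ for the hedron $Q$, gives \eqref{e:H}.

Next let $(B,h)$ be counted by $F_\mu$, with base $R$ and apex $v$.
Since $h$ fixes $v$, it extends a permutation of $Q=R\cup\{v\}$ of type $\lambda=\mu\cup1$.
An extension $(T,g)$ of this permutation has $T-R$ connected exactly when every component of $T-Q$ contains a neighbor of $v$, that is, when no branch at $Q$ has base $R$.
This is the case $U=R$.
It gives \eqref{e:F}, because $\lambda^i\setminus1=\mu^i$, and because choosing one of $r$ labels for $v$ turns the factor $1/r!$ into the required $1/(r-1)!$.

Finally, by \eqref{e:F} the $F_\mu$ have no terms of degree $0$.
Their terms through degree $d$ determine the $C_\mu$ through degree $d$, and hence the $F_\mu$ through degree $d+1$.
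The solution is therefore unique.
\end{proof}

Appendix~\ref{a:rho} matches \eqref{e:sys} with the notation in which \cite{GD} states this theorem.

\section{Unlabeled enumeration}

Put $x_i=x^i$ and $y_i=1$, and mark the resulting series with a tilde.
Every symmetry with $n$ hedra then has weight $x^n$.
By the first sum in \eqref{e:Z}, the cycle index becomes the ordinary generating function $\tilde{\mathfrak a}_k(x)$ of unlabeled $k$-trees, counted by hedra.
(A $k$-tree with $n$ hedra has $n+k$ vertices.)
Also $P^{[m]}$ becomes $\tilde P(x^m)$.
Substituting \eqref{e:F} into \eqref{e:C}, we obtain the formula of \cite[\S6]{GD} and \cite[Theorem~7]{GG}.

\begin{corollary}[Generating function of unlabeled $k$-trees]\label{c:ogf}
We have
\[
\tilde{\mathfrak a}_k(x)=\sum_{\lambda\vdash k+1}\frac{\tilde H_\lambda(x)}{z_\lambda}
+\sum_{\mu\vdash k}\frac{\tilde C_\mu(x)}{z_\mu}
-\sum_{\mu\vdash k}\frac{\tilde H_{\mu\cup1}(x)}{z_\mu},
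\]
where
\[
\tilde C_\mu(x)=\exp\Bigl(\sum_{m\ge1}\frac{x^m}{m}\prod_{i\in\mu^m}\tilde C_{\mu^{mi}}(x^{mi})\Bigr)
\qquad\text{and}\qquad
\tilde H_\lambda(x)=x\prod_{i\in\lambda}\tilde C_{\lambda^i\setminus1}(x^i).
\]
\end{corollary}

\section{The cases $k=1$ and $k=2$}

We close with two checks on the formulas.

\subsection{Ordinary trees}
For $k=1$, the series $A=\tilde F_1=x\tilde C_1$ satisfies the rooted-tree equation $A(x)=x\exp\sum_m A(x^m)/m$.
Corollary~\ref{c:ogf} becomes Otter's formula
\[
x\,\tilde{\mathfrak a}_1(x)=A(x)-\tfrac12\bigl(A(x)^2-A(x^2)\bigr).
\]

\subsection{$2$-trees}
For $k=2$, the recursion gives
\begin{align*}
\tilde C_{11}&=1+x+3x^2+10x^3+39x^4+160x^5+\cdots,\\
\tilde C_{2}&=1+x+x^2+2x^3+3x^4+6x^5+\cdots.
\end{align*}
The two terms involving $\tilde H_{21}$ cancel, leaving
\[
\tilde{\mathfrak a}_2(x)=\frac{\tilde C_{11}(x)+\tilde C_2(x)}2
+\frac x3\bigl(\tilde C_{11}(x^3)-\tilde C_{11}(x)^3\bigr)
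=1+x+x^2+2x^3+5x^4+12x^5+\cdots,
\]
in agreement with the tables of \cite{GD}.

\appendix
\section{The original form of the recursions}\label{a:rho}

In \cite[\S5]{GD}, the variables $x_i$ and $y_i$ are written $p_i[x]$ and $p_i[y]$.
The series are indexed by permutations $\sigma$ of $[k+1]$, with $\mathfrak S_k$ taken to be the stabilizer of $k+1$.
In the analogues of \eqref{e:F} and \eqref{e:H}, a cycle $(c_1,\dots,c_i)$ of $\sigma$ contributes the factor $C^{[i]}_\tau$, where
\[
\tau=\rho_{c_i}(\sigma)\cdots\rho_{c_1}(\sigma),
\qquad
\rho_c(\sigma)\colon a\mapsto\sigma(c+a)-\sigma(c)\pmod{k+1}.
\]
If $\theta_c$ is translation by $c$, then $\rho_c(\sigma)=\theta_{\sigma(c)}^{-1}\,\sigma\,\theta_c$.
As observed in \cite{GD}, the product telescopes, giving $\tau=\theta_{c_1}^{-1}\sigma^i\theta_{c_1}$.
So if $\sigma$ has type $\lambda\vdash k+1$, then $\tau$ fixes $k+1$ and has type $\lambda^i\setminus1$ on $[k]$.

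Our $C$, $F$ and $H$ therefore satisfy the equations of \cite{GD}, which have a unique solution by the same induction on degree.
Hence $C$ and $H$ are the series attached there to $Y$-rooted and edge-rooted coding trees.
Writing the sums in \eqref{e:dis} as averages over $\mathfrak S_{k+1}$ and $\mathfrak S_k$ gives the cycle index formula exactly as it appears there.

\end{document}
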